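\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\scb}{\mathcal{B}}
\newcommand{\scl}{\mathcal{L}}
\newcommand{\scm}{\mathcal{M}}
\newcommand{\scr}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sic}{\mathrm{sc}}
\newcommand{\lam}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title{The Lapid--Prasad conjecture for finite reductive groups}
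\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C33; Secondary 20G40, 14M27, 22E50}
\keywords{Distinguished representations, finite symmetric spaces, Deligne--Lusztig varieties}

\begin{document}
\begin{abstract}
Let $\theta$ be an involution of a connected reductive group over a finite field of odd characteristic. We prove that every distinguished irreducible representation is conjugate to its $\theta$-twisted dual under the adjoint group. In particular, the two are isomorphic when the center is connected. This was known for classical groups, and we settle the exceptional types. The main step shows that characters with a non-real unipotent part are never distinguished. We also deduce a criterion for Gelfand pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central question in harmonic analysis on a symmetric space $G/G^\theta$ is to decide which irreducible representations of $G$ occur in its function space. Such representations are called distinguished. Over a local field, a conjecture of Lapid and Prasad predicts that the $L$-packet of a distinguished representation is stable under $\pi\mapsto\pi^\vee\circ\theta$ (see \cite{Glazer} Conjecture 1.2). Over a finite field, when the center of $G$ is connected, one asks for the sharper conclusion $\pi\simeq\pi^\vee\circ\theta$.

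Lusztig computed the averages of Deligne--Lusztig characters over symmetric subgroups in \cite{Lus90}, and the multiplicities for Galois pairs in \cite{Lus00}. Kapon \cite{Kapon} proved that $\pi\simeq\pi^\vee\circ\theta$ for general linear groups. The strongest result so far is due to Dagan \cite{Dagan}. He showed that $\pi$ and $\pi^\vee\circ\theta$ lie in the same Lusztig family, and that they are isomorphic if the center is connected and all simple factors are classical. He also showed that the isomorphism can fail for disconnected center. The exceptional types are posed as an open problem in the introduction of \cite{Dagan}.

In this article we solve that problem. We prove that \emph{$\pi\simeq\pi^\vee\circ\theta$ for every distinguished irreducible representation of every finite reductive group with connected center in odd characteristic} (Theorem \ref{thm:main}). For an arbitrary center, the two representations are conjugate under the adjoint group (Theorem \ref{thm:general}). For the classical factors we rely on Dagan's theorem.

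The difficulty in exceptional types is that a non-real unipotent character and its complex conjugate have the same multiplicity in every Deligne--Lusztig character. We show that such characters do not occur at all. For this, we count points on the quotients of compactified Deligne--Lusztig varieties by the symmetric subgroup. The count restricts the eigenvalues of Frobenius, and excludes those attached to non-real characters. It combines the Shintani descent argument of \cite{Asai,DM85} with the rank one analysis of \cite{LV,MS}.

In types $E_7$ and $E_8$ one must also treat characters that are not unipotent. Here we use the twisting operator and Shoji's theorem \cite{Shoji} to replace a character by its uniform projection. (For Galois pairs, the use of twisting together with uniform functions appears in \cite{Prasad}.) We then descend to a Levi subgroup by factoring the signs in Lusztig's formula.

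Two related questions are not addressed here:
\begin{enumerate}
\item One would like to know the sign of the twisted invariant bilinear form on a distinguished representation.
\item As explained in \cite{Dagan}, applications to tame supercuspidal representations call for a version with certain quadratic characters of the symmetric subgroup. Our theorem covers only those characters that are trivial on its identity component.
\end{enumerate}

Sect. \ref{sec:prelim} collects the results from character theory that we need. Unipotent characters are treated in Sect. \ref{sec:unipotent}. We state the main theorem in Sect. \ref{sec:main} and prove it in Sect. \ref{sec:proof}. Sect. \ref{sec:consequences} deals with disconnected centers and Gelfand pairs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric spaces}\label{sec:symmetric}

Let $q$ be a power of an odd prime. By a \emph{triple} $(G,F,\theta)$ we mean a connected reductive group $G$ over $\overline{\mathbb F}_q$, the Frobenius map $F$ of an $\mathbb F_q$-structure, and an algebraic automorphism $\theta$ with $\theta^2=1$ and $\theta F=F\theta$. We always put $H=(G^\theta)^\circ$. An irreducible character of $G^F$ is \emph{distinguished} if its restriction to $H^F$ contains the trivial character. This is weaker than the same condition for $(G^\theta)^F$.

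We use three standard facts.
\begin{enumerate}[(a)]
\item The group $H$ has finitely many orbits on the flag variety. Every Borel subgroup $B$ contains a $\theta$-stable maximal torus $T$, and $B\cap G^\theta$ is the semidirect product of $T^\theta$ and a connected unipotent group (\cite{Steinberg,Springer}).
\item The involution lifts to the simply connected cover $G_\sic$ of $G_\der$, and $G_\sic^\theta$ is connected (\cite{Steinberg}).
\item The group $G^\theta/H$ has exponent at most $2$ (\cite{Richardson} Sect. 8).
\end{enumerate}

\begin{Def}
A triple is \emph{exceptional} if it is of one of the following forms:
\begin{itemize}
\item[(S)] $G_\der$ is almost simple of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$;
\item[(G)] $G=G'\times G''$, both $F$ and $\theta$ exchange the factors, and $G'_\der$ is almost simple of one of these types.
\end{itemize}
We put $(G_1,F_1)=(G,F)$ in case (S) and $(G_1,F_1)=(G',F^2)$ in case (G). In both cases we identify $G^F$ with $G_1^{F_1}$.
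\end{Def}

The following conventions are in force throughout.
\begin{itemize}
\item $f^\dagger(g)=f(\theta(g)^{-1})$ for a class function $f$ on $G^F$.
\item $f^{\un}$ is the orthogonal projection of $f$ to the span of the Deligne--Lusztig characters $R_T^G(\lam)$. Functions in this span are called uniform.
\item $\theta_g=\Int(g)\circ\theta\circ\Int(g)^{-1}$ for $g\in G$.
\item $\scb$ is the flag variety, and $X(w)\subset\scb$ is the Deligne--Lusztig variety of an element $w$ of the Weyl group.
\item A group has \emph{connected center} if its scheme-theoretic center is a torus.
\item We fix an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$, where $\ell\nmid q$.
\end{itemize}

\subsection{Jordan decomposition}\label{sec:jordan}

Assume that $G$ has connected center, and let $G^*$ be its dual group. For a semisimple $s\in G^{*F}$, the centralizer $C_s$ is connected. The irreducible characters of $G^F$ are written $\chi_{s,\psi}$, where $\psi$ is a unipotent character of $C_s^F$ and the pair $(s,\psi)$ is taken up to conjugacy. We use the normalization of \cite{DM90} Theorem 7.1. It matches Lusztig families with families of unipotent characters, and
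\begin{equation}\label{eq:jordan}
\chi_{s,\psi}^{\un}=\pm\frac{1}{|W_s|}\sum_{w\in W_s}\la\psi,R_{T_w^*}^{C_s}(1)\ra\, R^G_{T_w^*}(s).
\end{equation}
Here $W_s$ is the Weyl group of $C_s$, and $T_w^*\subset C_s$ is a maximal torus of type $w$. It also has the following properties.
\begin{itemize}
\item[(J1)] If $s$ is central, then $\chi_{s,\psi}=\hat s\cdot\chi_{1,\psi}$, where $\hat s$ is a linear character trivial on the image of $G_\sic^F$.
\item[(J2)] We have $\overline{\chi_{s,\psi}}=\chi_{s^{-1},\bar\psi}$ (\cite{SV} Theorem 4.1).
\item[(J3)] A bijective endomorphism of $G$ commuting with $F$ acts on the pairs $(s,\psi)$ through a dual endomorphism of $G^*$ (\cite{CS} Theorem 3.1).
\end{itemize}

Pullback to $G_\sic^F$ is a bijection on unipotent characters. We recall what is known about the non-real ones when $G$ is almost simple (\cite{Lus76}, \cite{Lus84} Chapter 11, \cite{Geck} Sect. 5). Let $\zeta_n$ be a primitive $n$-th root of unity.
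\begin{itemize}
\item[(U1)] The non-real unipotent characters are those in the Harish-Chandra series of
\begin{gather*}
G_2[\zeta_3^{\pm1}],\quad F_4[\zeta_3^{\pm1}],\quad F_4[\pm i],\quad E_6[\zeta_3^{\pm1}],\quad {}^2E_6[\zeta_3^{\pm1}],\\
E_7[\pm\xi],\quad E_8[\pm\zeta_3^{\pm1}],\quad E_8[\pm i],\quad E_8[\zeta_5^j]\ \ (1\le j\le4).
\end{gather*}
\item[(U2)] Let $\rho$ be one of them, and let $F^\delta$ be the least split power of $F$. Then $\rho$ occurs in a generalized eigenspace of $F^\delta$ on some $H^i_c(X(w))$, for a non-real eigenvalue $\mu$. In types $E_6$ and $E_7$, either $\mu/|\mu|$ is a root of unity of order divisible by $3$, or $\rho=E_7[\pm\xi]$ and we can take $\mu^2=-q^7$.
\end{itemize}

\subsection{The twisting operator}

For $g\in G^F$, choose $a\in G$ with $aF(a)^{-1}=g$. The rule $g\mapsto a^{-1}ga$ defines a permutation $\Sh$ of the conjugacy classes of $G^F$. Iterating, we see that $\Sh^e(g)=a^{-1}ga$ whenever $aF(a)^{-1}=g^e$.

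\begin{Lem}\label{lem:twist}
Let $Y$ be a coset of $H^F$ in $(G^\theta)^F$, and let $e\geq1$ be such that $y^e\in H$ for all $y\in Y$. For any class function $f$ on $G^F$,
\[
\sum_{y\in Y}f(\Sh^e(y))=\sum_{y\in Y}f(y).
\]
\end{Lem}

\begin{proof}
The map $(y,a)\mapsto(a^{-1}ya,a)$ is a bijection
\[
\{(y,a)\in Y\times H: aF(a)^{-1}=y^e\}\to\{(y',a)\in Y\times H: F(a)^{-1}a=y'^e\}.
\]
By Lang's theorem, each of these sets projects onto $Y$ with fibers of size $|H^F|$. Now sum $f(a^{-1}ya)$ over the first set.
\end{proof}

\begin{Prop}\label{prop:uniform}
Let $(G,F,\theta)$ be exceptional with connected center. Let $\chi=\chi_{s,\psi}$, where $\psi$ is not real and $C_s$ has a component of type $E_6$ or $E_7$. For every coset $Y$ of $H^F$ in $(G^\theta)^F$,
\[
\sum_{y\in Y}\chi(y)=\sum_{y\in Y}\chi^{\un}(y).
\]
\end{Prop}

\begin{proof}
We first work with $(G_1,F_1)$, whose twisting operator we call $\Sh_1$. The other components of the centralizer are of type $A$. Thus the family of $\chi$ has the Fourier matrix of a unipotent family of $E_6$ or $E_7$ (\cite{Lus84} Theorem 4.23). By (U1), there are two possibilities.

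In the first, the family is attached to the group $S_3$, and $\chi$ has label $(g_3,\zeta_3^{\pm1})$. Five of the eight almost characters are uniform. The other three are orthogonal to the uniform functions and have labels $(g_2,\epsilon)$ and $(g_3,\zeta_3^{\pm1})$. The Fourier coefficient between $(g_2,\epsilon)$ and $(g_3,\zeta_3^{\pm1})$ is zero. Hence $\chi-\chi^{\un}$ is a combination of the two almost characters labelled $(g_3,\zeta_3^{\pm1})$.

In the second, the family corresponds to the four-element family containing $E_7[\pm\xi]$. Then $\chi-\chi^{\un}$ is a combination of its two non-uniform almost characters.

For groups with connected center, each almost character is a scalar multiple of the characteristic function of the character sheaf with the same label (\cite{Shoji} I Theorem 5.7 and II Theorem 4.1; by \cite{Lus12}, no restriction on the characteristic is needed). In the classification of \cite{Lus86}, the sheaves in question have as cuspidal support one of the two cuspidal unipotent character sheaves on a Levi subgroup of type $E_6$, respectively $E_7$, tensored with a rank one local system. By \cite{Shoji} I Theorem 3.3 and Proposition 3.8, characteristic functions are eigenfunctions of $\Sh_1$, with eigenvalue determined by the cuspidal support. For these supports it is $\zeta_3^{\pm1}$, respectively $\pm i$. None of these has square $1$. Therefore
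\[
\chi-\chi^{\un}=f\circ\Sh_1^2-f
\]
for some class function $f$.

In case (S), apply Lemma \ref{lem:twist} with $e=2$, using fact (c). In case (G), the group $G^\theta$ is connected, so we can take $e=1$. It remains to note that $\Sh=\Sh_1^2$ in this case. Indeed, $aF(a)^{-1}=g\in G^F$ implies $aF^2(a)^{-1}=g^2$, and we project this identity to $G_1$.
\end{proof}

\subsection{Averages of Deligne--Lusztig characters}

For an $F$-stable torus $T$, let $\phi$ be the finite order automorphism of $X^*(T)$ given by $\alpha\circ F=q\,\phi(\alpha)$. A $\phi$-orbit is \emph{symmetric} if it is stable under $\alpha\mapsto-\alpha$.

Suppose that $T$ is maximal and stable under an involution $\vartheta$ commuting with $F$. For $t\in(T^\vartheta)^F$, put
\[
\Phi(T,\vartheta,t)=\{\alpha\in\Phi(G,T):\vartheta\alpha=-\alpha,\ \alpha(t)=1\},
\qquad \varepsilon_G(T,\vartheta,t)=(-1)^{u},
\]
where $u$ is the number of symmetric orbits in $\Phi(T,\vartheta,t)$.

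\begin{Thm}[\cite{Lus90} Theorem 3.3]\label{thm:lusztig}
Let $K$ be an $F$-stable subgroup with $H\subset K\subset G^\theta$. For an $F$-stable maximal torus $T$ and a character $\lam$ of $T^F$,
\[
\sum_{k\in K^F}R_T^G(\lam)(k)=\frac{1}{|T^F|}\sum_{\substack{g\in G^F\\ \theta_g(T)=T}}\ \sum_{t\in T^F\cap gKg^{-1}}\lam(t)\,\varepsilon_G(T,\theta_g,t).
\]
\end{Thm}

\begin{Rem}
Lusztig states the formula as a sum over double cosets, which is what one gets by evaluating the sum over $t$. His sign is $(-1)^{\mathrm{rk}\,T+\mathrm{rk}\,M}$. Here $\mathrm{rk}$ is the $\mathbb F_q$-rank, and $M\supset T$ is the connected reductive subgroup with root system $\Phi(T,\theta_g,t)$. This sign is the parity of the number of positive roots of $M$ that $\phi$ makes negative. A symmetric orbit contains an odd number of such roots, while a pair of opposite non-symmetric orbits contains an even number. So the two signs agree.
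\end{Rem}

\section{Unipotent characters}\label{sec:unipotent}

In this section the triple is exceptional and its center is arbitrary.

\subsection{Eigenvalues of Frobenius}

\begin{Thm}\label{thm:unipotent}
Let $\rho$ be a non-real unipotent character of $G^F$. Let $\lam$ be a linear character of $G^F$ that is trivial on the image of $G_\sic^F$. Then $\lam\rho$ is not distinguished.
\end{Thm}

By fact (b), the group $G_\sic^\theta$ maps into $H$. We may therefore assume, for the rest of the section, that $G$ is simply connected and $\lam=1$. Then $H=G^\theta$.

Put $d=1$ in case (S) for the types $G_2$, $F_4$, $E_8$, and $d=2$ in all other cases. Write $F_0=F^d$ and $Q=q^d$. The map $F_0$ is split. In case (G), this is because $F^2=(\theta F)^2$ and $\theta F$ acts on the Dynkin diagram of each factor with order at most $2$.

\begin{Prop}\label{prop:eigenvalues}
For all $w$ and $i$, every eigenvalue of $F_0$ on $H^i_c(X(w))^{H^F}$ is of the form $\pm Q^j$ with $j\in\mathbb Z$.
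\end{Prop}

Theorem \ref{thm:unipotent} follows by comparing this with (U2). For $d=1$, the eigenvalue $\mu$ is not real. In case (S) for the types $E_6$ and $E_7$, the eigenvalue of $F^2$ given by (U2) is either non-real or equal to $-q^7$, so it is not of the form $\pm q^{2j}$. In case (G), take $w$ in the Weyl group of $G_1$. Projection then identifies $X(w)$ with the Deligne--Lusztig variety of $(G_1,F_1)$, and $F_0$ acts as $F_1$. The eigenvalue is again non-real.

\subsection{Proof of Proposition \ref{prop:eigenvalues}}

For $x\in\scb$, let $H_x$ be its stabilizer in $H$, and put $A_x=H_x/H_x^\circ$.

\begin{Lem}\label{lem:orbits}
Every $H$-orbit on $\scb$ is $F_0$-stable. For $x\in\scb^{F_0}$, the group $A_x$ is an elementary abelian $2$-group on which $F_0$ acts trivially.
\end{Lem}

\begin{proof}
We start with the second statement. Let $B$ be the Borel subgroup $x$, with unipotent radical $U$. By fact (a), the map $H_x\to B/U$ has connected kernel and image isomorphic to $T^\theta$. The component group of $T^\theta$ is killed by $2$, since $t^2=t\theta(t)$ for $t\in T^\theta$. As $F_0$ acts on $B/U$ by the odd power $Q$, it acts trivially on $A_x$.

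In case (G), the orbits are indexed by the Weyl group of $G_1$, and the first statement is clear.

In case (S), let $F'$ be the least split power of $F$. Fix an $F'$-stable pinning, with Borel pair $T\subset B$ in $G_\ad$. Then $\Aut(G)=G_\ad\rtimes\Delta$, where $F'$ fixes the group $\Delta$ of pinned automorphisms pointwise. We claim that every $\vartheta\in\Aut(G)$ with $\vartheta^2=1$ is $B$-conjugate to an $F'$-fixed element.

By fact (a), we may assume that $\vartheta$ normalizes $T$. Then $\vartheta\in Tn_w\tau$, where $\tau\in\Delta$, $\tau^2=1$, $\tau(w)=w^{-1}$, and $n_w$ is the Tits representative of $w$. Let $\rho^\vee\in X_*(T)$ be the half sum of the positive coroots. By \cite{LS} Lemma 2.1.A,
\[
n_wn_{w^{-1}}=(\rho^\vee-w\rho^\vee)(-1).
\]
It follows that the $F'$-fixed element $\vartheta_0=\rho^\vee(-1)n_w\tau$ has square $1$. Thus $\vartheta=t\vartheta_0$, where $t$ lies in $T^-=\{t\in T:t\,\vartheta_0(t)=1\}$. Conjugation by $T$ changes $t$ by an arbitrary element of
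\[
(T^-)^\circ=\{u\,\vartheta_0(u)^{-1}:u\in T\}.
\]
This torus is divisible and contains $t^2=t\,\vartheta_0(t)^{-1}$. So we can arrange that $t^2=1$. Then $F'(t)=t$, which proves the claim.

Apply the claim to $\vartheta=g^{-1}\theta g$ with $g\in G_\ad$. We get $F'(\vartheta)=b^{-1}\vartheta b$ for some $b\in B$. The element $F'(g)b^{-1}g^{-1}$ centralizes $\theta$ and sends $gB$ to $F'(g)B$. Hence $F'$ stabilizes every $G_\ad^\theta$-orbit on $\scb$.

Finally, the quotient of $G_\ad^\theta$ by the image of $H$ embeds in $H^1(\mathbb Z/2,Z(G))$. This group is trivial unless $G$ is of type $E_7$, where it has order $2$. In that type $F'=F$, and each $G_\ad^\theta$-orbit consists of at most two $H$-orbits. These are stable under $F^2$.
\end{proof}

For a simple reflection $r$, we write $x\sim_r x'$ if the relative position of $x,x'\in\scb$ is $1$ or $r$. For a sequence $\br=(r_1,\cdots,r_l)$, put
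\[
\bar X(\br)=\{(x_0,\cdots,x_l)\in\scb^{l+1}: x_{i-1}\sim_{r_i}x_i,\ x_l=F(x_0)\}.
\]
This variety is smooth and projective (\cite{DL} Sect. 9, \cite{DMR} Sect. 2.3), and it is stable under $G^F$ and $F_0$.

For $n\geq1$, let $\scm_n$ be the space of $H^{F_0^n}$-invariant functions on $\scb^{F_0^n}$. It carries the operators
\[
(C_rf)(x)=\sum_{x'\sim_rx}f(x'),\qquad (Df)(x)=f(F^{-1}x),
\]
where $x'$ runs over $\scb^{F_0^n}$.

\begin{Lem}\label{lem:count}
We have
\[
\sum_i(-1)^i\tr\bigl(F_0^n\mid H^i(\bar X(\br))^{H^F}\bigr)=\tr(C_{r_1}\cdots C_{r_l}D\mid\scm_n).
\]
\end{Lem}

\begin{proof}
Put $m=dn$. By the Lefschetz formula, the left-hand side is the average over $h\in H^F$ of the number of $(x_i)\in\bar X(\br)$ with $F^m(x_i)=hx_i$ for all $i$.

For $a\in H$, put $h=F^m(a)^{-1}a$ and $k=aF(a)^{-1}$. Then $h\in H^F$ if and only if $k\in H^{F^m}$. By Lang's theorem, the finite set of such $a$ maps onto each of $H^F$ and $H^{F^m}$ with fibers of constant size. The substitution $y_i=ax_i$ turns the conditions on $(x_i)$ into
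\[
y_i\in\scb^{F^m},\qquad y_{i-1}\sim_{r_i}y_i,\qquad y_l=kF(y_0).
\]
The number of solutions is the trace of $C_{r_1}\cdots C_{r_l}kD$ on all functions on $\scb^{F^m}$. The average of the operators $k\in H^{F^m}$ is the projection onto $\scm_n$, and it commutes with the $C_r$ and with $D$. This gives the formula.
\end{proof}

We next choose bases of the spaces $\scm_n$ that are indexed independently of $n$. By Lemma \ref{lem:orbits} and Lang's theorem, each $H$-orbit $O$ contains a point $x_O$ fixed by $F_0$. Write $A_O=A_{x_O}$. For a character $\xi$ of $A_O$, define $f^{(n)}_{O,\xi}\in\scm_n$ to be zero outside $O$, and put
\[
f^{(n)}_{O,\xi}(ax_O)=\xi(a^{-1}F_0^n(a))\qquad(a\in H,\ ax_O\in\scb^{F_0^n}).
\]
The $H^{F_0^n}$-orbits in $O^{F_0^n}$ are indexed by $A_O$, so these functions form a basis. They are the trace functions of $H$-equivariant local systems $\scl_{O,\xi}$ over $\mathbb F_Q$ with structure group $\{\pm1\}$.

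Let $\scr$ be the ring of integral linear combinations of the functions $n\mapsto c^n$, where $c=\pm Q^j$ and $j\geq0$.

\begin{Lem}\label{lem:entries}
In these bases, the matrix entries of $D$ and of $C_r$ belong to $\scr$ as functions of $n$.
\end{Lem}

\begin{proof}
Let $O'=F(O)$, and write $F(x_O)=bx_{O'}$ with $b\in H$. Let $c\in A_{O'}$ be the class of $b^{-1}F_0(b)$. By Lemma \ref{lem:orbits}, the class of $b^{-1}F_0^n(b)$ is $c^n$. Hence
\[
f^{(n)}_{O',\xi'}\circ F=\xi'(c)^nf^{(n)}_{O,\xi},\qquad\text{where }\xi(h)=\xi'(b^{-1}F(h)b).
\]
This proves the statement for $D$.

Now let $O$ and $O'$ be any two orbits, and put $x=x_{O'}$. Let $P$ be the projective line $\{x':x'\sim_rx\}$, and put
\[
V^i=H^i_c(P\cap O,\scl_{O,\xi}).
\]
The group $H_x$ acts on $V^i$ through $A_{O'}$, and this action commutes with $F_0$. Let $ax$ be fixed by $F_0^n$, and put $\alpha=a^{-1}F_0^n(a)\in H_x$. Translating by $a$ and applying the trace formula, we get
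\[
(C_rf^{(n)}_{O,\xi})(ax)=\sum_i(-1)^i\tr(\alpha F_0^n\mid V^i).
\]
So the coefficient of $f^{(n)}_{O',\xi'}$ is the alternating trace of $F_0^n$ on the $\xi'$-isotypic parts of the $V^i$. It suffices to show that the eigenvalues of $F_0$ on $V^i$ lie in $\{\pm1,\pm Q\}$.

Let $H_P$ be the stabilizer of $P$. If $P\cap O$ is nonempty, it is a single $H_P$-orbit. By fact (a), the group $H_P^\circ$ has an open orbit on $P$. The complement consists of its fixed points, and there are at most two of them.

Case 1: $P\cap O$ is open. If the local system is geometrically constant on it, then $F_0$ acts on its sections by a sign, and the eigenvalues lie in $\{\pm1,\pm Q\}$. Otherwise, since $q$ is odd, it is the quadratic Kummer sheaf on $\mathbb G_m$. Then all $V^i$ vanish.

Case 2: $P\cap O$ is finite. If $F_0$ fixes its points, then the eigenvalues are $\pm1$. Otherwise there are two points, exchanged by $F_0$, and $x$ lies in the open orbit. Then $H_P=H_P^\circ H_x$, so some $h\in H_x$ also exchanges the two points. The operator $hF_0$ preserves both stalks and acts on them by signs. Since $h$ acts on $V^0$ as an involution commuting with $F_0$, the eigenvalues of $F_0$ are again $\pm1$.
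\end{proof}

By Lemmas \ref{lem:count} and \ref{lem:entries}, the alternating trace of $F_0^n$ on $H^*(\bar X(\br))^{H^F}$ belongs to $\scr$. By Deligne's purity theorem, the eigenvalues in degree $i$ have absolute value $Q^{i/2}$, so different degrees cannot cancel. The functions $n\mapsto c^n$ for distinct $c\neq0$ are linearly independent. Therefore every eigenvalue is of the form $\pm Q^j$.

Let $X(\br)\subset\bar X(\br)$ be the open set where $x_{i-1}\neq x_i$ for all $i$. Its complement is stratified by the varieties $X(\br')$ for proper subsequences $\br'$. Induction on $l$ and the long exact sequence give the same conclusion for $H_c^*(X(\br))^{H^F}$. If $\br$ is a reduced expression of $w$, then $X(\br)\simeq X(w)$. This proves Proposition \ref{prop:eigenvalues}.

\section{Twisted self-duality}\label{sec:main}

\subsection{The main theorem}

\begin{Thm}\label{thm:main}
Let $(G,F,\theta)$ be a triple with connected center. If $\chi$ is a distinguished irreducible character of $G^F$, then $\chi^\dagger=\chi$.
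\end{Thm}

We use the two main results of \cite{Dagan}, which read as follows.

\begin{Thm}[Dagan]\label{thm:dagan}
Let $(G,F,\theta)$ be a triple and $\chi$ an irreducible character of $G^F$.
\begin{enumerate}[\normalfont(1)]
\item If the restriction of $\chi$ to $(G^\theta)^F$ contains the trivial character, then $\chi$ and $\chi^\dagger$ lie in the same Lusztig family.
\item If $G$ has connected center, all simple factors of $G_\der$ are of classical type, and $\chi$ is distinguished, then $\chi^\dagger=\chi$.
\end{enumerate}
\end{Thm}

\subsection{Reduction to exceptional triples}

A reduction of this kind also appears in \cite{Dagan}. We include the short argument.

\begin{Lem}\label{lem:reduction}
It suffices to prove Theorem \ref{thm:main} for exceptional triples.
\end{Lem}

\begin{proof}
If $G$ is a torus, then $t\theta(t)\in H^F$ for all $t\in G^F$, and the theorem is clear. Otherwise, let $Z$ be the center and $N_1,\cdots,N_m$ the almost simple factors of $G_\der$. The multiplication map $\prod_i(N_iZ)\to G$ is surjective with connected kernel, and $F$ and $\theta$ lift by permuting the factors. It is surjective on $F$-fixed points, and distinguished characters pull back to distinguished characters. So we may assume that $G$ is this direct product. We may further assume that $F$ and $\theta$ together permute the factors transitively.

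If $F$ alone is not transitive, then $G=G'\times\theta(G')$ with $G'$ stable under $F$. The distinguished characters are the $\chi_1\boxtimes(\bar\chi_1\circ\theta)$, and they satisfy the theorem.

If $F$ is transitive, let $G'$ be the product of the factors in one $\theta$-orbit, and let $F'$ be the least power of $F$ preserving $G'$. Projection gives a $\theta$-equivariant isomorphism $G^F\simeq G'^{F'}$ that carries $H^F$ onto $((G'^\theta)^\circ)^{F'}$. The triple $(G',F',\theta)$ is either exceptional or covered by Theorem \ref{thm:dagan} (2).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on the triple is exceptional with connected center $Z$, and $\chi=\chi_{s,\psi}$ is distinguished. The argument has three parts.
\begin{enumerate}
\item We show that $\chi^\dagger=\chi_{s,\bar\psi}$. It then remains to prove that $\psi$ is real.
\item Supposing that $\psi$ is not real, we express $\chi^{\un}$ through non-real unipotent characters of Levi subgroups.
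\item We transfer the sum over $H^F$ to these Levi subgroups, where it vanishes by Theorem \ref{thm:unipotent}.
\end{enumerate}

\subsection{First steps}

\begin{Lem}\label{lem:family}
The characters $\chi$ and $\chi^\dagger$ lie in the same Lusztig family.
\end{Lem}

\begin{proof}
In case (G) we have $H=G^\theta$, and Theorem \ref{thm:dagan} (1) applies.

Suppose that we are in case (S) and the type is not $E_6$. Then $-1$ lies in the Weyl group, and $\theta$ is inner on $G_\der$. Let $T$ be an $F$-stable maximal torus. The elements $g$ such that $\theta'=\Int(g)\circ\theta$ stabilizes $T$ and negates all roots form an $F$-stable coset of $T$. So we can take $g\in G^F$. The homomorphism $t\mapsto t\theta'(t)$ kills $T\cap G_\der$ and therefore maps $T$ into $(Z^\theta)^\circ\subset H$.

The central character $\omega$ of $\chi$ is trivial on $(Z\cap H)^F$, so it is also the central character of $\chi^\dagger$. If $\lam$ is a character of $T^F$ extending $\omega$, then $\lam\circ\theta'=\lam^{-1}$, and so $R_T^G(\lam)^\dagger=R_T^G(\lam)$. Hence $\chi$ and $\chi^\dagger$ have the same uniform projection. They therefore lie in the same family.

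In type $E_6$, the kernel of $G_\sic\to G_\der$ has odd order, so $G_\der^\theta$ is connected. Put $E=G/G_\der$. The torus $(E^\theta)^\circ$ is the image of $(Z^\theta)^\circ$. It follows that $(G^\theta)^F/H^F$ embeds in the abelian group $E^F/((E^\theta)^\circ)^F$. Thus there is a character $\nu$ of the latter group such that the restriction of $\nu\chi$ to $(G^\theta)^F$ contains the trivial character. We have $\nu^\dagger=\nu$, and multiplication by $\nu$ permutes the families. Now apply Theorem \ref{thm:dagan} (1) to $\nu\chi$.
\end{proof}

\begin{Lem}\label{lem:conjugate}
We have $\chi^\dagger=\chi_{s,\bar\psi}$.
\end{Lem}

\begin{proof}
We work with $(G_1,F_1)$. The action of $\theta$ on $G_1^{F_1}$ comes from a bijective endomorphism of $G_1$ commuting with $F_1$. This is $\theta$ in case (S) and $\theta F$ in case (G). By (J2), (J3) and Lemma \ref{lem:family},
\[
\chi^\dagger=\chi_{s,\bar\psi\circ\gamma},
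\]
where $\gamma$ is a bijective endomorphism of $C_s$ that commutes with $F_1$ and preserves root lengths. Complex conjugation preserves every unipotent family. Hence $\gamma$ preserves the family of $\psi$.

The Dynkin diagram of $C_s$ is a subdiagram of an extended diagram of exceptional type. So at most one of its components is not of type $A$. In type $A$ all families are singletons. On the remaining component, $\gamma$ fixes every unipotent character, except possibly those with degenerate symbols in type $D_{2m}$ and those moved by triality in type $D_4$ (\cite{Malle} Theorem 2.5). Each of these forms a family by itself. Therefore $\psi\circ\gamma=\psi$.
\end{proof}

\subsection{The Levi subgroup $L$}

Suppose, for a contradiction, that $\psi$ is not real. If $s$ is central, then (J1) and (J2) show that $\chi=\hat s\rho$ with $\rho$ unipotent and non-real. Theorem \ref{thm:unipotent} excludes this.

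So $s$ is not central. By (U1), the root system of $C_s$ has a component of type $E_6$ or $E_7$, and its other components are of type $A$. (In case (G) we work with $G$ itself, so there are two such exceptional components, exchanged by $F$.) Write $W_s=W'\times W''$, where $W'$ is the exceptional part. Accordingly $\psi=\psi'\boxtimes\psi''$, where $\psi'$ is not real.

Fix $w''\in W''$, and let $(T_0,\lam)$ be dual to $(T^*_{w''},s)$. The exceptional part of the root system is a Levi subsystem. It defines an $F$-stable Levi subgroup $L\supset T_0$ of $G$, which has connected center. Since $s$ is central in $L^*$, the character $\lam$ extends to the linear character $\hat s$ of $L^F$. We continue to denote it by $\lam$.

Let $\rho$ be the non-real unipotent character of $L^F$ corresponding to $\psi'$. For an $F$-stable maximal torus $T\subset L$, put $c(T)=\la\rho,R_T^L(1)\ra$. Then
\begin{equation}\label{eq:levi-uniform}
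(\lam\rho)^{\un}=\frac1{|L^F|}\sum_{T\subset L}c(T)\,|T^F|\,R_T^L(\lam).
\end{equation}
The terms of \eqref{eq:jordan} with $w\in W'w''$ add up to a multiple of
\[
f_L=\frac1{|L^F|}\sum_{T\subset L}c(T)\,|T^F|\,R_T^G(\lam).
\]
Thus $\chi^{\un}$ is a linear combination of the functions $f_L$, as $w''$ varies.

\begin{Lem}\label{lem:stable}
Let $T\subset L$ be an $F$-stable maximal torus, and let $g\in G^F$ satisfy $\theta_g(T)=T$. If $\theta_g(L)\neq L$, then
\[
\sum_{t\in T^F\cap gHg^{-1}}\lam(t)\,\varepsilon_G(T,\theta_g,t)=0.
\]
\end{Lem}

\begin{proof}
The sign is invariant under translation by $((T^{\theta_g})^\circ)^F$. If the sum is nonzero, then $\lam$ is trivial on this group, and so $\lam\circ\theta_g=\lam^{-1}$ on $T^F$. Choose $n$ such that $T$ splits over $\mathbb F_{q^n}$, and let $N:T^{F^n}\to T^F$ be the norm. Then $\theta_g$ preserves the set of roots $\alpha$ such that $\lam\circ N\circ\alpha^\vee$ is trivial on $\mathbb F_{q^n}^\times$. This set is dual to the root system of $C_s$. Its exceptional part is $\Phi(L,T)$, so $\theta_g(L)=L$.
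\end{proof}

\subsection{Factoring the signs}

\begin{Lem}\label{lem:signs}
Let $\vartheta$ be an involution of $G$ that commutes with $F$ and stabilizes $L$. There is a function $\eta_\vartheta:L^\vartheta\to\{\pm1\}$, constant on connected components, such that
\[
\varepsilon_G(T,\vartheta,t)=\eta_\vartheta(t)\,\varepsilon_L(T,\vartheta,t)
\]
for every maximal torus $T\subset L$ stable under $F$ and $\vartheta$, and every $t\in(T^\vartheta)^F$.
\end{Lem}

\begin{proof}
Let $S$ be the center of $L$. For a nonzero weight $a$ of $S$ on $\fg=\mathrm{Lie}(G)$, let $\fg_a$ be the weight space. Let $\Sigma$ be a set of representatives for the symmetric $\phi$-orbits of such weights that satisfy $\vartheta a=-a$. Define
\[
\eta_\vartheta(k)=\prod_{a\in\Sigma}\det(-\Ad(k)\mid\fg_a),\qquad k\in L^\vartheta.
\]
For $a\in\Sigma$, the map $\vartheta:\fg_a\to\fg_{-a}$ is $L^\vartheta$-equivariant. The determinants of $L$ on these two spaces are inverse to each other. So every factor equals $\pm1$, and $\eta_\vartheta$ is constant on components. As $q$ is odd, we may view its values as complex signs.

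The ratio of $\varepsilon_G$ and $\varepsilon_L$ is the parity of the number of symmetric orbits in $\Phi(T,\vartheta,t)$ outside $L$. Each of them restricts on $S$ to the orbit of some $a\in\Sigma$. Fix $a\in\Sigma$, and let $2e$ be the length of its orbit, so that $\phi^ea=-a$. Let $\Phi_a$ be the set of roots of $T$ in $\fg_a$.

The map $-\phi^e$ permutes $\Phi_a\cap\Phi(T,\vartheta,t)$. A root in this set has a symmetric $\phi$-orbit exactly when its cycle under $-\phi^e$ has odd length. In that case the orbit meets $\Phi_a$ in this cycle. Hence the number of symmetric orbits over the orbit of $a$ has the parity of $|\Phi_a\cap\Phi(T,\vartheta,t)|$.

On the other hand, the involution $\alpha\mapsto-\vartheta\alpha$ of $\Phi_a$ inverts $\alpha(t)$. Its orbits of size two contribute $1$ to $\det(-\Ad(t)\mid\fg_a)$. At a fixed point we have $\alpha(t)=\pm1$. Therefore
\[
\det(-\Ad(t)\mid\fg_a)=\prod_{\alpha\in\Phi_a,\ \vartheta\alpha=-\alpha}(-\alpha(t))=(-1)^{|\Phi_a\cap\Phi(T,\vartheta,t)|}.
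\]
Multiplying over $\Sigma$ proves the lemma.
\end{proof}

\subsection{End of the proof}

Let $g\in G^F$ satisfy $\theta_g(L)=L$. The triple $(L,F,\theta_g)$ is exceptional with connected center. Put $H_L=(L^{\theta_g})^\circ$. For a coset $Y$ of $H_L^F$ in $(L^{\theta_g})^F$, define
\[
I_g(Y)=\sum_{\substack{T\subset L\\ \theta_g(T)=T}}c(T)\sum_{t\in T\cap Y}\lam(t)\,\varepsilon_L(T,\theta_g,t),
\]
where $T$ runs over $F$-stable maximal tori.

\begin{Lem}\label{lem:vanishing}
We have $I_g(Y)=0$.
\end{Lem}

\begin{proof}
Apply Theorem \ref{thm:lusztig} for $(L,F,\theta_g)$ to each term of \eqref{eq:levi-uniform}. Conjugating by $L^F$, we can collect the resulting terms according to $\theta_g$-stable tori. We do this first with $K=H_L$. We then do it with $K=H_L\cup YH_L$, which is a group by fact (c). Together, these give
\[
I_g(Y)=\sum_{y\in Y}(\lam\rho)^{\un}(y).
\]
By Proposition \ref{prop:uniform} for $L$, this equals $\sum_{y\in Y}(\lam\rho)(y)$. Up to the factor $|H_L^F|$, the last sum is the trace of an element of $Y$ on the $H_L^F$-fixed vectors of $\lam\rho$. By Theorem \ref{thm:unipotent}, this space is zero.
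\end{proof}

We now apply Theorem \ref{thm:lusztig} to $f_L$. By Lemma \ref{lem:stable}, only those $g$ with $\theta_g(L)=L$ contribute. For such $g$, the group $L^F\cap gHg^{-1}$ is a union of cosets $Y$ as above. Lemmas \ref{lem:signs} and \ref{lem:vanishing} give
\[
\sum_{h\in H^F}f_L(h)=\frac1{|L^F|}\sum_{\substack{g\in G^F\\ \theta_g(L)=L}}\ \sum_{Y\subset gHg^{-1}}\eta_{\theta_g}(Y)\,I_g(Y)=0.
\]
Hence $\sum_{h\in H^F}\chi^{\un}(h)=0$. By Proposition \ref{prop:uniform} for $G$, we get $\sum_{h\in H^F}\chi(h)=0$. This contradicts the assumption that $\chi$ is distinguished.

We conclude that $\psi$ is real. Theorem \ref{thm:main} now follows from Lemmas \ref{lem:conjugate} and \ref{lem:reduction}.

\section{Some consequences}\label{sec:consequences}

\subsection{Arbitrary centers}

The group $G_\ad^F$ acts by conjugation on the irreducible characters of $G^F$. For classical groups, the following consequence is noted in \cite{Dagan}.

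\begin{Thm}\label{thm:general}
Let $(G,F,\theta)$ be any triple. If $\chi$ is a distinguished irreducible character of $G^F$, then $\chi^\dagger$ lies in the $G_\ad^F$-orbit of $\chi$.
\end{Thm}

\begin{proof}
Choose a maximal torus $T$ stable under $F$ and $\theta$, for instance the centralizer of an $F$-stable maximal torus of $H$. Let $Z$ be the scheme-theoretic center of $G$. Put $\tilde G=(G\times T)/Z$, with $Z$ embedded antidiagonally. This gives a triple whose center is the torus $T$.

The group $\tilde H=(\tilde G^\theta)^\circ$ is the image of $H\times(T^\theta)^\circ$. Since $Z\cap(T^\theta)^\circ\subset H$, we have $\tilde H\cap G=H$. Thus $\tilde H^F/H^F$ embeds in the abelian group $\tilde G^F/G^F$.

Let $\tilde\chi$ be an irreducible character of $\tilde G^F$ lying over $\chi$. Its space of $H^F$-fixed vectors contains a character of $\tilde H^F/H^F$. After twisting by a character of $\tilde G^F/G^F$, we may assume that $\tilde\chi$ is distinguished. Then $\tilde\chi^\dagger=\tilde\chi$ by Theorem \ref{thm:main}. So $\chi^\dagger$ also lies under $\tilde\chi$, and Clifford's theorem gives the result.
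\end{proof}

\subsection{Gelfand pairs}

For groups with connected center, Gelfand's sufficient condition for multiplicity one is also necessary.

\begin{Prop}
Assume that $G$ has connected center, and let $K$ be an $F$-stable subgroup with $H\subset K\subset G^\theta$. The following are equivalent:
\begin{enumerate}[\normalfont(1)]
\item $\mathbb C[G^F/K^F]$ is multiplicity free;
\item $\theta(g)^{-1}\in K^FgK^F$ for all $g\in G^F$.
\end{enumerate}
\end{Prop}

\begin{proof}
If (2) holds, then an anti-automorphism acts trivially on the algebra of $K^F$-bi-invariant functions. This algebra is therefore commutative, which gives (1).

If (1) holds, then the same algebra is spanned by the functions
\[
\omega_\chi(g)=\sum_{k\in K^F}\chi(gk),
\]
where $\chi$ runs over the constituents of $\mathbb C[G^F/K^F]$. These are distinguished, and $\omega_\chi(\theta(g)^{-1})=\omega_{\chi^\dagger}(g)$. By Theorem \ref{thm:main}, every bi-invariant function takes the same value at $g$ and at $\theta(g)^{-1}$. This is (2).
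\end{proof}

\end{document}
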